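\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand{\ff}[2]{#1^{\underline{#2}}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Maximizing graph Stirling numbers, and colorings of $\ell$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The graph Stirling number ${G \brace j}$ counts partitions of the vertices of $G$ into $j$ non-empty independent sets. Engbers, Galvin and Hilyard showed that normal ordering a Dyck word in $x$ and $D$ produces the Stirling numbers of a quasi-threshold graph. We use such words to bound the Stirling numbers of other graphs. If $G$ is connected, with $n$ vertices and chromatic number at least $k \geq 4$, we show that ${G \brace j}$ is at most the coefficient of $x^jD^j$ in the normal order of $x^kD^{k-1}(xD)^{n-k}D$, for every $j$, and we find all cases of equality. This is a term-by-term strengthening of Tomescu's generalized coloring conjecture, which was recently proved by Sun, Wang and Zeng.

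We then prove the conjecture of Engbers, Erey, Fox and He that for $q \geq k \geq 4$ and $\ell \geq 3$, an $\ell$-connected $k$-chromatic graph has at most $\ff{q}{k}(q-1)^{n-k-\ell+1}+O((q-2)^n)$ proper $q$-colorings. We find the exact second-order term, and for large $n$ we identify the unique extremal graph when $\ell \leq k$ and when $\ell$ is at least about $k^2/2$. The latter range goes beyond what was known even for $q=k$.
\end{abstract}

\section{Introduction}

Sorting the proper $q$-colorings of a graph $G$ by their color classes gives the expansion
\begin{equation} \label{eq-expand}
P_G(q) = \sum_{j \geq 0} {G \brace j} \ff{q}{j}
\end{equation}
of the chromatic polynomial. Here $\ff{q}{j}=q(q-1)\cdots(q-j+1)$, and the {\em graph Stirling number} ${G \brace j}$ is the number of partitions of $V(G)$ into $j$ non-empty independent sets.

The same numbers solve a normal ordering problem. With $D=d/dx$, the operator $xD$ multiplies $x^q$ by $q$, and $x^jD^j$ multiplies it by $\ff{q}{j}$. So (\ref{eq-expand}) is equivalent to
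$$
P_G(xD) = \sum_{j \geq 0} {G \brace j} x^jD^j.
$$
Engbers, Galvin and Hilyard \cite{EGH} showed that every Dyck word in $x$ and $D$ is an operator of this form, with $G$ quasi-threshold. Passing from a word $w$ to $xwD$ adds a dominating vertex, and concatenating words takes a disjoint union. They used this to evaluate normal orders. Both operations also preserve inequalities between normal orders, and this makes them useful for extremal problems.

The problem that concerns us goes back to 1971, when Tomescu \cite{To71} conjectured that a connected graph with $n$ vertices and chromatic number $k \geq 4$ has at most $k!(k-1)^{n-k}$ proper $k$-colorings. In 1990 he proposed \cite{To90} the more general inequality
\begin{equation} \label{eq-tomescu}
P_G(q) \leq \ff{q}{k}(q-1)^{n-k} \qquad \mbox{for all integers $q \geq k$}.
\end{equation}
Brown and Erey \cite{BE} proved (\ref{eq-tomescu}) for real $q$ beyond a threshold of order $n^4$, and Knox and Mohar \cite{KM4,KM5} proved it for $k=4$ and $k=5$. Fox, He and Manners \cite{FHM} settled the case $q=k$. Very recently Sun, Wang and Zeng \cite{SWZ} proved (\ref{eq-tomescu}) in full.

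Engbers, Erey, Fox and He \cite{EEFH} took up the same question for $\ell$-connected graphs. For $\ell \geq 3$ they showed that
$$
P_G(k) \leq k!(k-1)^{n-k-\ell+1}+O((k-2)^n),
$$
and they conjectured the corresponding bound for every $q \geq k$. For $q=k$ and large $n$ they also found the extremal graph when $\ell \leq k$ or $\ell > (k-1)(k-2)$.

We make two contributions. First, we show that (\ref{eq-tomescu}) holds separately for each term of (\ref{eq-expand}). Second, we prove the conjecture on $\ell$-connected graphs, and determine the extremal graph for all $q$ in a wider range of $\ell$. Section \ref{sec-results} gives the precise statements. Sections \ref{sec-order} through \ref{sec-connected} treat connected graphs, and Sections \ref{sec-structure} and \ref{sec-templates} treat $\ell$-connected graphs.

\section{Statement of results} \label{sec-results}

All graphs are finite and simple. Throughout, $k \geq 4$ and $r=k-1$.

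\subsection{Stirling numbers of connected graphs}

Define $S_{n,k}(j)$ by the normal order
$$
x^kD^{k-1}(xD)^{n-k}D = \sum_{j \geq 0} S_{n,k}(j)\,x^jD^j.
$$
The graph that \cite{EGH} associates to this word is obtained by adding a dominating vertex to the union of $K_{k-1}$ and $n-k$ isolated vertices. Its chromatic polynomial is $\ff{q}{k}(q-1)^{n-k}$, so for $j \geq k$ we have
$$
S_{n,k}(j) = \frac{1}{(j-k)!}\sum_{i=0}^{j-k} (-1)^i\binom{j-k}{i}(j-i-1)^{n-k}.
$$
Call a graph a {\em $k$-clique with trees} if it can be built from $K_k$ by repeatedly adding leaves. All such graphs on $n$ vertices have this same chromatic polynomial, and so the same Stirling numbers.

\begin{thm} \label{thm-main}
Let $G$ be a connected graph with $n$ vertices and chromatic number at least $k \geq 4$. For all $j \geq 0$,
$$
{G \brace j} \leq S_{n,k}(j).
$$
Unless $G$ is a $k$-clique with trees, the inequality is strict for every $j$ with $k \leq j \leq n-1$.
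\end{thm}

For example, $x^4D^3(xD)^2D = 9x^4D^4+7x^5D^5+x^6D^6$, while the wheel with five spokes has Stirling numbers $5$, $5$ and $1$ at $j=4$, $5$ and $6$.

The case $j=k$ is the following theorem, which we use in the proof.

\begin{thm}[Fox, He and Manners \cite{FHM}] \label{thm-FHM}
If $G$ is connected, with $n$ vertices and chromatic number $k \geq 4$, then $P_G(k) \leq k!(k-1)^{n-k}$, with equality only if $G$ is a $k$-clique with trees.
\end{thm}

We have not found the statement for all $j$ in the literature. It is not a formal consequence of (\ref{eq-tomescu}): the polynomial $\ff{q}{k}(q-k-1)^2 = \ff{q}{k+2}-\ff{q}{k+1}+\ff{q}{k}$ is non-negative at all non-negative integers, yet has a negative coefficient. In the other direction, (\ref{eq-expand}) immediately gives the following.

\begin{cor} \label{cor-numeric}
With $G$ as in Theorem \ref{thm-main}, we have $P_G(q) \leq \ff{q}{k}(q-1)^{n-k}$ for every integer $q \geq k$ and every real $q>n-2$. Equality holds only if $G$ is a $k$-clique with trees.
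\end{cor}

For integer $q$ this is the theorem of \cite{SWZ}, which we do not use. For real $q$ it makes the threshold of \cite{BE} linear in $n$. We prove Theorem \ref{thm-main} in Section \ref{sec-connected}.

\subsection{Colorings of $\ell$-connected graphs}

Fix integers $q \geq k \geq 4$ and $\ell \geq 3$, and put $\nu=n-k-\ell+1$. Implied constants, and the meaning of ``$n$ large'', depend on $q$, $k$ and $\ell$.

\begin{thm} \label{thm-ell}
The maximum of $P_G(q)$ over $\ell$-connected $k$-chromatic graphs on $n$ vertices is
$$
\ff{q}{k}(q-1)^{\nu} + C\,\ff{q}{k}(q-2)^{\nu} + O\left((q-3)^n\right),
$$
where, with $\mu=\min\{k,\ell\}$,
$$
C=(q-k)(2^{\ell-1}-1)+(2k-\mu-1)2^{\mu-2}-k+1.
$$
\end{thm}

In particular the conjecture of \cite{EEFH} is true. To describe the extremal graphs we need a definition.

\begin{defn}
A {\em template} is a list $\cB=(B_1,\ldots,B_r)$ of proper subsets of an $\ell$-set $Y$. The graph $G(\cB,n)$ consists of a clique $X=\{v_1,\ldots,v_r\}$, the independent set $Y$, and an independent set $Z$ of size $\nu$. The neighborhood of each vertex of $Z$ is $Y$, and the neighborhood of $v_i$ in $Y$ is $Y\setminus B_i$.
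\end{defn}

\begin{thm} \label{thm-extremal}
For $n$ large, every graph attaining the maximum in Theorem \ref{thm-ell} has the form $G(\cB,n)$. In each of the following ranges it is unique up to isomorphism, and has the stated template.
\begin{enumerate}
\item If $\ell \leq k$, then $Y=\{0,\ldots,\ell-1\}$ and $B_i=Y\setminus\{0,i\}$ for $1 \leq i \leq r$.
\item If $\ell \geq r(r-1)$, then the $B_i$ are pairwise disjoint and have size $r-1$.
\item If $r(r-1)-\lfloor r/2 \rfloor(r-2) \leq \ell < r(r-1)$, write $r(r-1)-\ell=\alpha(r-2)+\beta$ with $0 \leq \beta<r-2$. The $B_i$ have size $r-1$. The sets $B_{2i-1}$ and $B_{2i}$ share $r-2$ points for $1 \leq i \leq \alpha$, the sets $B_{2\alpha+1}$ and $B_{2\alpha+2}$ share $\beta$ points if $\beta>0$, and there are no other intersections.
\end{enumerate}
\end{thm}

The third range, and the endpoint of the second, are new even for $q=k$. When $k=4$ the three ranges cover every $\ell \geq 3$. When $k \geq 5$ and $k<\ell<r(r-1)-\lfloor r/2\rfloor(r-2)$, Theorem \ref{thm-ell} applies but we do not identify the best template. Theorems \ref{thm-ell} and \ref{thm-extremal} are proved in Section \ref{sec-templates}.

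\section{Comparing normal orders} \label{sec-order}

The {\em $j^{th}$ coefficient} of a polynomial $f(q)$ will mean its coefficient of $\ff{q}{j}$, or equivalently the coefficient of $x^jD^j$ in the normal order of $f(xD)$. Write $f \preceq g$ if every such coefficient of $g-f$ is non-negative. We will often use the identity
\begin{equation} \label{eq-linear}
(q-i)\ff{q}{j}=\ff{q}{j+1}+(j-i)\ff{q}{j}.
\end{equation}
It shows that multiplication by $q-i$ preserves $\preceq$ among polynomials whose coefficients vanish for $j<i$.

Our first claim is the inequality form of the two rules in \cite[Section 3]{EGH}.

\begin{claim} \label{claim-rules}
If $f \succeq 0$ and $g \succeq 0$, then $qf(q-1) \succeq 0$ and $fg \succeq 0$.
\end{claim}

\begin{proof}
The polynomial $qf(q-1)$ corresponds to the operator $xf(xD)D$, and $x(x^jD^j)D=x^{j+1}D^{j+1}$. For products, Leibniz' rule gives
$$
x^iD^ix^jD^j=\sum_{h \geq 0}\binom{i}{h}\binom{j}{h}h!\,x^{i+j-h}D^{i+j-h}. \qedhere
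$$
\end{proof}

Write $|G|$ for the number of vertices of $G$. For non-adjacent vertices $z$ and $z'$, let $G/zz'$ be the graph obtained by identifying them. Its chromatic number is at least that of $G$, and $P_G=P_{G+zz'}+P_{G/zz'}$.

\begin{claim} \label{claim-sub}
If $F$ is a non-empty connected subgraph of a connected graph $G$, then $P_G \preceq (q-1)^{|G|-|F|}P_F$.
\end{claim}

\begin{proof}
The right-hand side is the chromatic polynomial of a spanning subgraph of $G$ obtained from $F$ by repeatedly adding leaves. Deleting edges cannot decrease a Stirling number.
\end{proof}

\begin{claim} \label{claim-three}
Let $z$ be a vertex of $G$ with distinct neighbors $z_1,z_2,z_3$, and let $H=G-z$. Then
$$
P_G \preceq (q-3)P_H+\sum P_{H/z_iz_{i'}},
$$
where the sum is over the non-adjacent pairs among $z_1,z_2,z_3$.
\end{claim}

\begin{proof}
Take a partition of $H$ into $j$ independent sets in which exactly $p$ of the three pairs lie inside a class. Then $z_1,z_2,z_3$ occupy at least $3-p$ classes. So $z$ can form a new class, or join one of at most $j-3+p$ old ones. Sum over partitions and use (\ref{eq-linear}).
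\end{proof}

Our main estimate will be a power series inequality in $u=1/(q-2)$. For series $f$ and $g$ in $u$, write $f \leq g$ if $g-f$ has non-negative coefficients, and write
$$
f \unlhd g \quad \mbox{if} \quad \frac{g-f}{1-ru} \geq 0.
$$
The relation $\unlhd$ is transitive and is implied by $\leq$. It is preserved by addition, and by multiplication by any series that is $\geq 0$. Moreover,
\begin{equation} \label{eq-evaluate}
\mbox{if $f \geq 0$ converges at $1/r$, then $f \unlhd f(1/r)$.}
\end{equation}
Indeed, if $f=\sum f_hu^h$ then the coefficient of $u^i$ in $(f(1/r)-f)/(1-ru)$ is $\sum_{h>i}f_hr^{i-h}$. The next claim converts $\unlhd$ into information about normal orders.

\begin{claim} \label{claim-transfer}
Let $W$ be a polynomial of degree at most $d$ with $0 \unlhd u^dW(1/u)$. Then the $j^{th}$ coefficient of $\ff{q}{k}W(q-2)$ is non-negative for all $j \geq k+1$.
\end{claim}

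\begin{proof}
Write $W(b)=(b-r)Q(b)+W(r)$. Then
$$
\frac{u^dW(1/u)}{1-ru}=u^{d-1}Q(1/u)+\frac{W(r)u^d}{1-ru},
$$
so $Q(b)$ is a non-negative combination of powers of $b$. With $E=\ff{q}{k+1}-\ff{q}{k}$ we have
$$
\ff{q}{k}W(q-2)=E\,Q(q-2)+W(r)\ff{q}{k}.
$$
By (\ref{eq-linear}), $(q-2)E=\ff{q}{k+2}+(k-2)E$. So for each $i$, the polynomial $(q-2)^iE$ equals $(k-2)^iE$ plus a non-negative combination of the $\ff{q}{j}$ with $j \geq k+2$. The claim follows.
\end{proof}

\section{Counting the components left by a color class} \label{sec-components}

Set $\lambda=1+u$, and let $c(H)$ be the number of components of $H$. For a non-empty set $N \subseteq V(H)$, put $U=V(H)\setminus N$ and $s=|U|$, and define
$$
\Phi(H,N)=\sum_{J} u^{|J|}\lambda^{c(H-J)-1},
$$
where $J$ runs over the independent subsets of $U$. Enlarging $N$ can only remove terms from this sum. If $H$ is connected and $s=0$ then $\Phi(H,N)=1$.

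\begin{claim} \label{claim-tree}
If $H$ is connected, $s \geq 1$ and $c(H[N]) \leq t+1$, then
$$
\Phi(H,N) \leq \lambda^{s-1}(1+u\lambda^t).
$$
\end{claim}

\begin{proof}
Extend a maximal forest of $H[N]$ to a spanning tree $T$ of $H$, and root $T$ in $N$. For $z \in U$ let $t_z$ be the number of children of $z$ in $N$. Each component of $H[N]$ other than that of the root contains exactly one such child, so $\sum_{z \in U} t_z \leq t$.

For independent $J \subseteq U$, let $J^+$ be the set of vertices of $U$ whose parent is in $J$. Then
$$
c(H-J)-1 \leq c(T-J)-1=|J^+|+\sum_{z \in J}t_z.
$$
Expand $\lambda^{|J^+|}$ as $\sum_{K \subseteq J^+}u^{|K|}$. The set $L=J \cup K$ determines the pair $(J,K)$: working down from the root, a vertex of $L$ is in $J$ exactly when its parent is not in $J$. Hence
$$
\Phi(H,N) \leq \sum_{L \subseteq U}\,\prod_{z \in L}u\lambda^{t_z}=\prod_{z \in U}(1+u\lambda^{t_z}).
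$$
To finish, repeatedly apply
$$
\lambda(1+u\lambda^{i+j})-(1+u\lambda^i)(1+u\lambda^j)=u(\lambda^i-1)(\lambda^j-1) \geq 0. \qedhere
$$
\end{proof}

We can do better when $H$ is $2$-connected. For $t \geq 1$ put
$$
\psi_t=1+u\lambda^t-(t-1)u^2=1+u+u^2+\sum_{i \geq 2}\binom{t}{i}u^{i+1},
$$
and note that $1 \leq \psi_1 \leq \psi_2 \leq \cdots$.

\begin{claim} \label{claim-2conn}
If $H$ is $2$-connected, $s \geq 1$, $1 \leq t \leq r$ and $c(H[N]) \leq t+1$, then
$$
\Phi(H,N) \unlhd \lambda^{s-1}\psi_t.
$$
\end{claim}

\begin{proof}
We use induction on $s$. If $c(H[N]) \leq 2$ then Claim \ref{claim-tree} gives the bound $\lambda^{s-1}\psi_1$. So assume $c(H[N]) \geq 3$. Then $t \geq 2$, and $s \geq 2$ because $H$ is $2$-connected.

Choose $z \in U$ with a neighbor in $N$. Splitting according to whether $z \in J$ gives
$$
\Phi(H,N)=\Phi_0+u\Phi_1,
$$
where $\Phi_0=\Phi(H,N \cup \{z\})$ and $\Phi_1=\Phi(H-z,N \cup N_H(z))$. The graph $H-z$ is connected, and by induction $\Phi_0 \unlhd \lambda^{s-2}\psi_t$. At least one of the following three cases holds.

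Suppose that all neighbors of $z$ lie in one component of $H[N]$. Then $c(H-z-J)=c(H-J)$ for all $J \subseteq U\setminus\{z\}$. So $\Phi_1=\Phi_0$, and we are done.

Suppose that $z$ has neighbors in two components of $H[N]$. Now induction gives $\Phi_0 \unlhd \lambda^{s-2}\psi_{t-1}$, and Claim \ref{claim-tree} gives $\Phi_1 \leq \Phi(H-z,N) \leq \lambda^{s-2}(1+u\lambda^t)$. These bounds suffice, because
$$
\lambda\psi_t-\psi_{t-1}-u(1+u\lambda^t)=u^2\left(\lambda^{t-1}-1-(t-1)u\right) \geq 0.
$$

Suppose that $z$ has a neighbor $z' \in U$. It is enough to show that $\Phi_1 \unlhd \lambda^{s-2}\psi_t$. If $s=2$ then $\Phi_1=1$ and this is clear. If $s \geq 3$ then Claim \ref{claim-tree} gives
$$
\Phi_1 \leq \Phi(H-z,N \cup \{z'\}) \leq \lambda^{s-3}(1+u\lambda^{t+1}).
$$
Now $\lambda\psi_t-(1+u\lambda^{t+1})=u\left(1-(t-1)u\lambda\right)$, and by (\ref{eq-evaluate}) we have
$$
(t-1)u\lambda \unlhd (r-1)(r+1)/r^2<1. \qedhere
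$$
\end{proof}

\section{Bounding the Stirling numbers of a connected graph} \label{sec-connected}

Here we prove Theorem \ref{thm-main}. A graph is {\em $k$-critical} if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colorable. We use the following standard facts. A $k$-critical graph is $2$-connected, has minimum degree at least $k-1$, and has no separating clique. If it is not $K_k$, then it has at least $k+2$ vertices, and by Brooks' theorem \cite{Brooks} it has a vertex of degree at least $k$.

Write $T_n=\ff{q}{k}(q-1)^{n-k}$. We argue by induction on $n$ and then on the number of edges, for all $k \geq 4$ simultaneously. We may assume that $G$ is not a $k$-clique with trees. The two sides of the desired inequality agree for $j<k$ and for $j \geq n$. For $j=k$, strict inequality is Theorem \ref{thm-FHM} if $G$ is $k$-chromatic, and is trivial otherwise. So we must show that the $j^{th}$ coefficient of $T_n-P_G$ is positive for $k+1 \leq j \leq n-1$.

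\medskip
\noindent{\bf Case 1: $G$ contains $K_k$.} Take a spanning $k$-clique with trees $F$, and an edge $zz'$ of $G$ that is not in $F$. Then
$$
T_n-P_G \succeq P_F-P_{F+zz'}=P_{F/zz'}.
$$
In $F/zz'$, the vertices outside the clique can be ordered so that each has at most two neighbors that are earlier or in the clique. So this $(n-1)$-vertex graph is $k$-colorable, and its Stirling numbers are positive for $k \leq j \leq n-1$.

\medskip
\noindent{\bf Case 2: $G$ contains no $K_k$ and is not $k$-critical.} Take a $k$-critical subgraph $F$. By induction $T_{|F|}-P_F \succeq 0$, with positive coefficients for $k \leq j \leq |F|-1$. Multiply by $(q-1)^{n-|F|}$, and use (\ref{eq-linear}) and Claim \ref{claim-sub}.

\medskip
\noindent{\bf Case 3: $G$ is $k$-critical and has a separating pair $\{v,v'\}$.} As in \cite{FHM}, we apply the induction hypothesis to graphs obtained by identifying vertices. The vertices $v$ and $v'$ are non-adjacent, and $P_{G/vv'} \preceq T_{n-1}$.

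In $G+vv'$ the pair is a separating clique. So some component of $G-v-v'$, together with $v$ and $v'$, induces a subgraph of $G+vv'$ with chromatic number at least $k$. Choose $z$ in a different component. Then $G+vv'-z$ is connected and has chromatic number at least $k$, and $z$ has degree at least $3$. Claim \ref{claim-three} and induction give $P_{G+vv'} \preceq (q-3)T_{n-1}+3T_{n-2}$. Therefore
$$
T_n-P_G \succeq T_n-(q-2)T_{n-1}-3T_{n-2}=(q-4)T_{n-2}.
$$
By (\ref{eq-linear}), the right-hand side has positive coefficients for $k+1 \leq j \leq n-1$.

\medskip
\noindent{\bf Case 4: $G$ is $k$-critical and $3$-connected.} Let $v$ have degree $d \geq k$. As in \cite[Section 5]{EGH}, we build a partition by first choosing the class $I$ that contains $v$. This gives
\begin{equation} \label{eq-class}
P_G(xD)=\sum_{I} x\,P_{G-I}(xD)\,D, \quad \mbox{that is,} \quad P_G(q)=\sum_I qP_{G-I}(q-1),
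\end{equation}
where $I$ runs over the independent sets containing $v$.

Fix $I$ and let $c=c(G-I)$. Some component of $G-I$ has chromatic number at least $k-1$. If $k \geq 5$, we bound that component by induction and bound the others by spanning trees. Claim \ref{claim-rules} then gives
\begin{equation} \label{eq-minusI}
P_{G-I}(q) \preceq \ff{q}{k-1}\,q^{c-1}(q-1)^{n-|I|-k-c+2}.
\end{equation}
If $k=4$ then that component contains a cycle of some odd length $g$, whose chromatic polynomial is $\ff{q}{3}\left((q-1)^{g-3}+(q-1)^{g-5}+\cdots+1\right)$. By Claim \ref{claim-sub}, the bound (\ref{eq-minusI}) holds once its right-hand side is multiplied by $1+(q-1)^{-2}+\cdots+(q-1)^{-(g-3)}$; the product is still a polynomial.

Now substitute into (\ref{eq-class}), using Claim \ref{claim-rules}. With $u=1/(q-2)$ we have $\lambda=(q-1)/(q-2)$. We get $P_G \preceq \ff{q}{k}R(q-2)$, where $R$ is a polynomial of degree at most $n-k$ satisfying
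\begin{equation} \label{eq-R}
u^{n-k}R(1/u) \leq \theta\,\Phi, \qquad \Phi=\Phi(G-v,N_G(v)).
\end{equation}
Here $\theta=1$ if $k \geq 5$, and $\theta=1/(1-u^2)$ if $k=4$.

The graph $G-v$ is $2$-connected, and $s=n-1-d$. We claim that $\Phi \unlhd \lambda^{n-k-h}\psi$, with $n-k-h \geq 0$, for one of the pairs
$$
(h,\psi)=(2,\psi_r), \qquad (h,\psi)=(3,1+u\lambda^k).
$$
If $s=0$ then $\Phi=1$, and the first pair works. If $d=k$ then $s \geq 1$, and the first pair works by Claim \ref{claim-2conn} with $t=r$. If $d \geq k+1$ and $s \geq 1$, then Claim \ref{claim-tree} gives
$$
\Phi \leq \lambda^{s-1}(1+u\lambda^{d-1}) \leq \lambda^{n-k-3}(1+u\lambda^k),
$$
and the second pair works.

For both pairs we have $\lambda^h-\psi=u(h-1-\gamma)$ with $\gamma \geq 0$, where
$$
\gamma=\lambda^r-1-ru \quad \mbox{if $h=2$}, \qquad \gamma=\lambda^{r+1}-1-3u-u^2 \quad \mbox{if $h=3$}.
$$
Since $(1+1/r)^r<3$, in both cases $\gamma(1/r)<h-1$. When $k=4$ we also need
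$$
\lambda^h-\theta\psi=u(h-1-\gamma^*), \qquad \gamma^*=\gamma+\frac{u\psi}{1-u^2} \geq 0.
$$
At $u=1/3$ the value of $\gamma^*$ is $\frac{10}{27}+\frac{127}{216}=\frac{23}{24}<1$ if $h=2$, and is $\frac{85}{81}+\frac{499}{648}=\frac{131}{72}<2$ if $h=3$. So in every case (\ref{eq-evaluate}) provides $\varepsilon>0$ with $\varepsilon u \unlhd \lambda^h-\theta\psi$. Together with (\ref{eq-R}), this yields
$$
0 \unlhd \lambda^{n-k}-u^{n-k}R(1/u)-\varepsilon u\lambda^{n-k-h}.
$$

Apply Claim \ref{claim-transfer} to $W(b)=(b+1)^{n-k}-R(b)-\varepsilon b^{h-1}(b+1)^{n-k-h}$. It shows that for $j \geq k+1$, the $j^{th}$ coefficient of $T_n-P_G$ is at least that of
$$
\varepsilon\,\ff{q}{k}(q-2)^{h-1}(q-1)^{n-k-h}.
$$
By (\ref{eq-linear}) the latter is positive for $k \leq j \leq n-1$. This completes the proof of Theorem \ref{thm-main}.

\section{The structure of $\ell$-connected graphs with many colorings} \label{sec-structure}

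From now on $q$, $k$ and $\ell$ are fixed integers as in Theorem \ref{thm-ell}, and $a=q-1$. Call an $n$-vertex graph {\em rich} if it is $\ell$-connected and $k$-chromatic, and $P_G(q) \geq \ff{q}{k}a^{\nu}$.

The plan of bounding disjoint cycles and then isolating a large complete bipartite subgraph comes from \cite{EEFH}, where it is credited in part to Guggiari and Scott \cite{GS}. We pass beyond $q=k$ by using the integer case of Corollary \ref{cor-numeric}, for which \cite{SWZ} would serve equally well.

\begin{claim} \label{claim-cover}
Every rich graph has a set $W$ of $O(1)$ vertices that meets every edge.
\end{claim}

\begin{proof}
Suppose that $G$ has $m$ disjoint cycles. Take a connected spanning subgraph in which these are the only cycles. A cycle of length $g$ has $a^g+(-1)^ga$ colorings, so multiplying over blocks gives
$$
P_G(q) \leq qa^{n-1}\left(\frac{a+1/a}{q}\right)^m.
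$$
Since $a+1/a<q$ and $G$ is rich, $m=O(1)$. The Erd\H{o}s--P\'osa theorem \cite{EP} says that a graph with a bounded number of disjoint cycles can be made acyclic by deleting a bounded number of vertices. So $G-W_0$ is a forest for some non-empty $W_0$ of size $O(1)$.

Start with $W=W_0$. While $G-W$ has an edge, root a non-trivial component, and take a deepest leaf $z$ and its parent $v$. If $v$ has another child $z'$, select the path $zvz'$; otherwise select the path $zv$. Both ends of the selected path have degree at most $2$ in $G-W$. As $G$ has minimum degree at least $3$, both have neighbors in $W$. Add the path to $W$ and repeat.

Suppose this continues for $m'$ steps. Color $W_0$, then the paths in order, and then the other vertices, each after one of its neighbors. A path on $g \leq 3$ vertices has at most $a^g$ colorings if we ignore the constraint from $W$ on its last vertex, and at least one of these $a^g$ violates that constraint. Hence
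$$
P_G(q) \leq q^{|W_0|}a^{n}(1-a^{-3})^{m'},
$$
and so $m'=O(1)$.
\end{proof}

\begin{claim} \label{claim-structure}
For $n$ large, every rich graph has the form $G(\cB,n)$.
\end{claim}

\begin{proof}
If not, take a sequence of counterexamples with $n \to \infty$, each with a set $W$ as in Claim \ref{claim-cover}. Group the vertices outside $W$ by their neighborhoods. On a subsequence, $G[W]$ is fixed and the size of each group either is constant or tends to infinity. Move the groups of constant size into $W$. The remaining groups have distinct neighborhoods $Y_1,\ldots,Y_p \subseteq W$, where $p \geq 1$ and each $|Y_i| \geq \ell$.

A vertex with neighborhood $Y_i$ has $a$ available colors if $Y_i$ is monochromatic, and at most $a-1$ otherwise. So $P_G(q)/a^{n-|W|}$ tends to the number $M$ of colorings of $G[W]$ in which every $Y_i$ is monochromatic. Richness gives
$$
M \geq \ff{q}{k}a^{|W|-\ell+1-k}.
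$$
In particular $M>0$. So identifying the vertices within each $Y_i$ turns $G[W]$ into a loopless graph $G^*$, and $M=P_{G^*}(q)$.

The graph $G^*$ is connected. Its chromatic number is at least $k$, since a $(k-1)$-coloring of $G^*$ would extend to $G$. Also $|G^*| \leq |W|-\ell+1$, with equality only if $p=1$ and $|Y_1|=\ell$. By Corollary \ref{cor-numeric} this equality must hold, and $G^*$ must be a $k$-clique with trees.

Write $Y=Y_1$, and let $y$ be its image in $G^*$. Since $G$ is $2$-connected, no vertex of $G^*$ other than $y$ is a cut-vertex. It follows that $y$ lies in the clique, and that every vertex outside the clique is a leaf adjacent to $y$. In $G$ such a vertex has at least $\ell$ neighbors, all in $Y$, so its neighborhood is exactly $Y$. The other $r$ vertices of the clique each have a neighbor in $Y$. Thus $G$ has the form $G(\cB,n)$, a contradiction.
\end{proof}

\section{Choosing the best template} \label{sec-templates}

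We first decide which templates are allowed.

\begin{claim} \label{claim-admissible}
Let $\nu \geq \ell$. The graph $G(\cB,n)$ is $k$-chromatic and $\ell$-connected if and only if
\begin{enumerate}
\item[(A)] no $r-1$ of the sets $B_i$ cover $Y$, and
\item[(B)] for $1 \leq s \leq r$, any $s$ of the sets $B_i$ have at most $r-s$ common points.
\end{enumerate}
\end{claim}

\begin{proof}
Giving $Y$ a single color shows that the graph is $k$-colorable. In an $r$-coloring we may assume that $v_i$ has color $i$. Then color $i$ can be used in $Y$ only on $B_i$, and some color must be left free for $Z$. So an $r$-coloring exists exactly when (A) fails.

After deleting fewer than $\ell$ vertices, what remains of $Y \cup Z$ is connected. Let $X'$ be the surviving part of $X$, and suppose that it has size $s \geq 1$. Let $Y'$ be the intersection of the corresponding $B_i$. Then $X'$ is cut off exactly when all of $(X\setminus X') \cup (Y\setminus Y')$ has been deleted. This set has size $r-s+\ell-|Y'|$, which is at least $\ell$ exactly when $|Y'| \leq r-s$.
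\end{proof}

Call a template {\em admissible} if it satisfies (A) and (B). By (A), if the sets of an admissible template cover $Y$ then each has a {\em private} point, one that lies in no other set. The templates listed in Theorem \ref{thm-extremal} are admissible. For the first, no set contains $0$, and any $s$ of the sets together omit at least $s-(r-\ell+1)$ further points. For the other two, each set has a private point, two sets share at most $r-2$ points, and no three sets meet.

Let $N_{i,h}$ be the number of partitions of $X \cup Y$ into independent sets in which exactly $i$ classes meet $Y$, and exactly $h$ of those classes also meet $X$. These numbers refine the Stirling numbers of the graph on $X \cup Y$. Coloring $Y$, then $X$, then $Z$ gives
\begin{equation} \label{eq-template}
P_{G(\cB,n)}(q)=\sum_{i=1}^{\ell}c_i\,(q-i)^{\nu}, \qquad c_i=\ff{q}{i}\sum_{h}N_{i,h}\,\ff{(q-i)}{r-h}.
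\end{equation}
We have $c_1=\ff{q}{k}$, so every admissible template gives a rich graph. By Claim \ref{claim-structure}, for $n$ large every extremal graph comes from an admissible template. There are finitely many templates, and $q-3 \geq 1$. So for $n$ large an extremal template maximizes $c_2$, and subject to that it maximizes $c_3$.

\begin{proof}[Proof of Theorem \ref{thm-ell} and of part 1 of Theorem \ref{thm-extremal}]
By (A), no two of the sets cover $Y$, so $N_{2,2}=0$. Also $N_{2,0}=2^{\ell-1}-1$ and $N_{2,1}=\Sigma-r$, where $\Sigma=\sum_i2^{|B_i|}$. Thus
$$
c_2=\ff{q}{k}\left((q-k)(2^{\ell-1}-1)+\Sigma-r\right),
$$
and we need to maximize $\Sigma$.

Suppose that $\ell \leq k$. The template in part 1 has
$$
\Sigma=(2r-\ell+1)2^{\ell-2}.
$$
Consider first an admissible template in which some point, say $0$, lies in no $B_i$. By (B), any $t \geq 1$ points of $Y\setminus\{0\}$ are contained together in at most $r-t$ of the sets. They therefore have at least $t$ neighbors in $X$, and by Hall's theorem $Y\setminus\{0\}$ can be matched into $X$. After relabeling, $B_i \subseteq Y\setminus\{0,i\}$ for all $i$. So $\Sigma$ is at most the displayed value, with equality only for the template in part 1.

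Consider next an admissible template that covers $Y$. Each set has a private point, so $\ell \in \{r,r+1\}$. If $\ell=r$ then $\Sigma=2r<(r+1)2^{r-2}$. If $\ell=r+1$ then by (B) the one remaining point is not in every set, so $\Sigma \leq 4r-2<r2^{r-1}$. This proves part 1.

Now suppose that $\ell \geq k$. By (B) each $|B_i| \leq r-1$, so $\Sigma \leq r2^{r-1}$. Equality is attained by taking the template for $\ell=k$ and adding $\ell-k$ points that lie in no set.

For every $\ell$, then, the maximum of $\Sigma$ is $(2k-\mu-1)2^{\mu-2}$. Theorem \ref{thm-ell} follows from (\ref{eq-template}).
\end{proof}

\begin{proof}[Proof of parts 2 and 3 of Theorem \ref{thm-extremal}]
Here $\ell>k$, so an extremal template has $|B_i|=r-1$ for all $i$. This fixes $N_{3,0}$ and $N_{3,1}$.

Put $e_{ij}=|B_i \cap B_j|$. To count $N_{3,2}$, we choose $i<j$ and disjoint non-empty subsets of $B_i$ and $B_j$. By (A) the rest of $Y$ is non-empty, and it forms the third class. Hence
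$$
N_{3,2}=\sum_{i<j}\left(4^{r-1}(3/4)^{e_{ij}}-2^r+1\right).
$$
The coefficient of $N_{3,2}$ in $c_3$ is $\ff{q}{k}>0$. Also $N_{3,3}=0$ unless three of the sets cover $Y$, which by (A) requires $r=3$.

We first maximize $N_{3,2}$. If $\ell \geq r(r-1)$, pairwise disjoint sets are clearly the unique maximizer. Otherwise put $\Delta=r(r-1)-\ell$, and let $d_y$ be the number of sets that contain $y \in Y$. Then
$$
\sum_{i<j}e_{ij}=\sum_{y \in Y}\binom{d_y}{2} \geq \sum_{y \in Y}(d_y-1)=\Delta,
$$
with equality exactly when every $d_y$ is $1$ or $2$. By (B), each $e_{ij} \leq r-2$.

The function $(3/4)^e$ is strictly decreasing and strictly convex. So under these constraints, $N_{3,2}$ is largest exactly when $\alpha$ of the $e_{ij}$ equal $r-2$, one more equals $\beta$, and the others vanish. The template in part 3 achieves this.

Conversely, suppose that an admissible template achieves it. Then $\sum e_{ij}=\Delta$, so the sets cover $Y$ and no point lies in three of them. In particular each set has a private point. A set that shares $r-2$ points with another has only its private point left, and so meets no third set. The intersecting pairs are therefore disjoint from one another, and the template is the one in part 3.

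Finally, suppose that $r=3$ and $N_{3,3}>0$. Then three sets of size $2$ cover $Y$, and $\ell \in \{5,6\}$. Up to relabeling, the only such cover is the template already found. So in all cases that template is the unique maximizer of $c_3$.
\end{proof}

\end{document}
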